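\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PM}{\operatorname{pm}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\sharpP}{\mathord{\#}\mathsf P}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathsf X}
\newcommand{\D}{\mathsf D}
\newcommand{\T}{\mathsf T}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\title{Exchanging Variables and Exact Counting in Ordered Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

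\begin{abstract}
Liu and Meng recently proved that counting perfect matchings is
$\sharpP$-complete on monotone graphs, on unit interval graphs, and on
chordal permutation graphs. We give a short proof of all three statements,
starting directly from the permanent. Modulo an odd prime, perfect
matchings in each class evaluate words in two kinds of operators on
polynomials: partial derivatives, and multiplication by the difference of
two consecutive variables. One such word exchanges two consecutive
variables of a multilinear polynomial, and checking this takes a four-row
table. With exchanges available, the permanent is obtained by sorting
variables and reading off a coefficient. The proof needs no encoded bits,
projection, or interpolation. It also shows that, for each fixed odd prime
$p$, counting modulo $p$ in these classes is at least as hard as computing
the permanent modulo $p$.
\end{abstract}

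\section{Introduction}\label{sec:intro}

Counting the perfect matchings of a bipartite graph is
$\sharpP$-complete~\cite{Valiant79}. In many applications, however, the
vertices lie along a line and only nearby vertices may be paired.
Permutation tests for truncated data are one source of such
graphs~\cite{DGH01}. It is natural to hope that the order makes counting
easier, and for a long time it was not known whether it
does~\cite{OUU10,DJM17}.

Liu and Meng~\cite{LM26} showed that the problem stays hard on three basic
ordered classes. Their proof simulates linear circuits, in the style of
quantum computation, inside a space of transfer matrices. Here we prove
their theorem by an elementary calculation with polynomials.

\subsection{Main results}

\begin{theorem}[Liu and Meng {\cite[Theorem~1.1]{LM26}}]\label{thm:main}
Under polynomial-time Turing reductions, it is $\sharpP$-complete to count
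the perfect matchings of a simple, unweighted graph from any one of these
classes:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item monotone graphs, that is, bipartite permutation graphs;
\item unit interval graphs;
\item chordal permutation graphs.
\end{enumerate}
\end{theorem}

As in~\cite{LM26}, each query comes with its representations: a monotone
ordering and a permutation diagram in~(i), intervals of equal length
in~(ii), and both intervals and a permutation diagram in~(iii). For a
source graph with $m$ edges we make $m$ nonadaptive queries, each with
$O(m^3\log m)$ vertices. The only hardness result we assume is Valiant's.

The reduction treats one prime at a time, which gives a further statement.

\begin{corollary}\label{cor:modp}
Fix an odd prime $p$ and one of the three classes. The permanent of a
$0$--$1$ matrix modulo $p$ can be computed in polynomial time from the
number of perfect matchings, modulo $p$, of a single graph in that class.
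\end{corollary}

\subsection{Earlier work on exact counting and sampling}

Okamoto, Uehara, and Uno~\cite{OUU10} proved hardness on chordal graphs and
chordal bipartite graphs, and gave exact algorithms on chain, cochain, and
threshold graphs. The switch chain mixes rapidly on monotone
graphs~\cite{DJM17} and on quasimonotone graphs, which include the unit
interval graphs~\cite{DM19}. Theorem~\ref{thm:main} therefore separates
exact counting from sampling on these classes, unless
$\mathsf{FP}=\sharpP$. We refer to~\cite{LM26} for its consequences for
other classes, and for an algorithm on distance-hereditary graphs that is
independent of the hardness theorem.

More recently, Hodges and Yin~\cite{HY26} gave a one-query reduction to
permanents of matrices with consecutive ones in each row. This concerns
convex bipartite graphs, a larger class than the monotone graphs, and so
does not yield Theorem~\ref{thm:main}. We know of no proof of that theorem
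other than the one in~\cite{LM26}.

\subsection{A polynomial approach to ordered counting}

The proof in~\cite{LM26} has an algebraic half and a geometric half. The
algebraic half shows that matchings are hard to count in certain layered
graphs. Its states are subsets of a layer, and its elementary operators do
not act locally on them. Locality is restored by a one-way flow lemma, a
twenty-letter filter, and a global projection. Gate matrices are then
computed in spaces of dimension up to $70$, and three successive
interpolations connect independent sets to the layered graphs. The
geometric half adds auxiliary vertices, called probes, and removes unwanted
edges by a fourth interpolation.

We replace the algebraic half entirely. We use the same kind of layered
graph, but sweep through all its layers at once, in the order of the
vertices within the layers. The state of this sweep is a polynomial in
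$y_1,\ldots,y_N$. Each vertex either multiplies the state by some
$y_i-y_{i+1}$ or differentiates it with respect to some $y_i$. These
operators involve at most two variables, so they are local from the start.

What remains is to bring distant variables together. For consecutive
variables $a,b$, we use the operators
$f\mapsto\partial_a^s\bigl((a-b)^sf\bigr)/s!$. Modulo $p$, the exponent $s$
can play the role of a negative number or a fraction. The choice
$s\equiv-1$ substitutes $b$ for $a$. The three choices
$s\equiv-\frac12,1,-2$, with the roles of $a$ and $b$ alternating, exchange
the two variables. This identity (Lemma~\ref{lem:swap}) is the key step.

The geometric half follows Liu and Meng. The two kinds of probes and their
attachment to the layers are their ideas~\cite[Sections~9--11]{LM26}. We
prove what we need from scratch, in a shorter form: every probe set has
size $p-1$, and each representation is given by one formula for the
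coordinates.

\subsection{Further context}

Several of our tools are classical. Words in $x$ and $d/dx$ count rook
placements on Ferrers boards~\cite{Navon73,Varvak05}, and
Lemma~\ref{lem:word} is a version of this fact in several variables. The
product $\prod_{uv\in E}(z_u-z_v)$ is the graph polynomial, whose
coefficients were interpreted by Alon and Tarsi~\cite{AT92}. Gadgets that
are correct only modulo a prime, combined by Chinese remaindering, were
used by Brightwell and Winkler~\cite{BW91} and by Dittmer and
Pak~\cite{DP18} for linear extensions. The operators above are special
cases of the factors in Derkachov's factorization of the $sl(2)$
R-matrix~\cite{Derkachov05}, although we use none of that theory. Our
exchange is modeled on the familiar way of swapping two registers by three
linear updates.

\subsection{Organization}

Section~\ref{sec:prelims} fixes notation. Sections~\ref{sec:words}
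to~\ref{sec:reduction} reduce the permanent to evaluating words.
Section~\ref{sec:probes} prepares the probes and coordinates, and
Sections~\ref{sec:monotone} to~\ref{sec:permutation} treat the three
classes in turn.

\section{Preliminaries}\label{sec:prelims}

\subsection{Graphs and representations}

A \emph{weighted graph} gives an integer weight to each pair of distinct
vertices. An ordinary graph has weight $1$ on edges and $0$ on nonedges. We
write $\PM(G)$ for the sum, over all partitions of the vertices into pairs,
of the product of the weights of the pairs. A clique on $2k$ vertices has
$(2k-1)!!=1\cdot3\cdots(2k-1)$ perfect matchings, where $(-1)!!=1$.

A bipartite graph is \emph{monotone} if its two sides, the rows and the
columns, can be ordered so that each row is adjacent to an interval of
columns, with both ends of the interval nondecreasing from row to row.
An \emph{interval graph} is the intersection graph of closed real
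intervals, and a \emph{unit interval graph} is one for which the intervals
can be taken of length one. Interval graphs are \emph{chordal}, meaning
that no induced cycle is longer than three: in any cycle, the two neighbors
of the interval that ends first both contain its right endpoint.

A \emph{permutation graph} is the crossing graph of segments joining two
parallel lines, with distinct endpoints on each line. Let $\sigma(c,r)$ be
the segment from $c+r$ on the upper line to $c-r$ on the lower line. The
upper and lower endpoints of $\sigma(c,r)$ and $\sigma(c',r')$ have
differences whose product is $(c-c')^2-(r-r')^2$. So if
$|c-c'|\ne|r-r'|$, the endpoints are distinct on both lines, and
\begin{equation}\label{eq:cross}
 \sigma(c,r)\text{ crosses }\sigma(c',r')
 \quad\Longleftrightarrow\quad |c-c'|<|r-r'|.
\end{equation}

\subsection{The source problem}

Valiant~\cite{Valiant79} proved that computing the permanent of a $0$--$1$
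matrix, equivalently $\PM(H)$ for a bipartite graph $H$, is
$\sharpP$-complete under polynomial-time Turing reductions. The problems in
Theorem~\ref{thm:main} belong to $\sharpP$, with the matchings as
certificates, so only hardness needs proof. We also use the Chinese
remainder theorem and Chebyshev's bound that the $k$th prime is
$O(k\log k)$. Throughout, $p$ is an odd prime and $\equiv$ denotes
congruence modulo $p$.

\section{Words and layered perfect matchings}\label{sec:words}

The \emph{letters} are the following operators on
$\mathbb Z[y_1,\ldots,y_N]$:
\[
 \X_if=(y_i-y_{i+1})f\quad(1\le i<N),\qquad
 \D_if=\frac{\partial f}{\partial y_i}\quad(1\le i\le N).
\]
A \emph{word} $w=w_L\cdots w_1$ is a composition of letters, with $w_1$
applied first. It is \emph{balanced} if it has as many $\X$-letters as
$\D$-letters. In that case it sends the constant polynomial $1$ to an
integer, denoted by $\val(w)$.

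We attach to $w$ a weighted graph $\Gamma_w$ on the vertices $1,\ldots,L$.
Its \emph{layers} $C_1,\ldots,C_{2N-1}$ are
\[
 C_{2i-1}=\{t:w_t=\D_i\},\qquad C_{2i}=\{t:w_t=\X_i\},
\]
and we put $C_0=\varnothing$. For $u\in C_{2j}$ and $v\in C_{2i-1}$ with
$u<v$, the pair $uv$ has weight
\begin{equation}\label{eq:weight}
 \frac{\partial(y_j-y_{j+1})}{\partial y_i}=
 \begin{cases}1,&j=i,\\-1,&j=i-1,\\0,&\text{otherwise}.\end{cases}
\end{equation}
All other pairs have weight zero. Let $|\Gamma_w|$ be the ordinary graph
whose edges are the pairs of nonzero weight. Thus an $\X$-vertex is
adjacent to the later $\D$-vertices in the two neighboring layers.

\begin{lemma}\label{lem:word}
For a balanced word $w$,
\[
 \val(w)=\PM(\Gamma_w)=(-1)^{\kappa}\PM(|\Gamma_w|),
\]
where $\kappa$ is the sum of the subscripts of all its letters
$\X_i$ and $\D_i$.
\end{lemma}

\begin{proof}
Expand $w(1)$ by the product rule. Each $\X$-letter introduces a linear
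factor. Each $\D$-letter chooses a factor that was introduced earlier and
is still present, and replaces it by the constant~\eqref{eq:weight}. As $w$
is balanced, a full sequence of choices pairs all the $\X$-letters with
later $\D$-letters, and each such pairing occurs once. This is the first
equality. The second holds because a nonzero weight in~\eqref{eq:weight}
equals $(-1)^{i+j}$, and a perfect matching uses every letter once.
\end{proof}

\section{Merging and exchanging variables}\label{sec:swap}

In this section and the next, the letters act on $\F_p[y_1,\ldots,y_N]$.
Let $a,b$ be the variables $y_i,y_{i+1}$, in either order. For $0\le s<p$,
define
\[
 \T_s^{a,b}f=\frac1{s!}\,\partial_a^s\bigl((a-b)^sf\bigr).
\]
This is a balanced word of length $2s$ times the known nonzero scalar
$\pm1/s!$. Any polynomial can be written as $\sum_k(a-b)^kg_k$, where no
$g_k$ involves $a$. Differentiating term by term gives
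\begin{equation}\label{eq:eigen}
 \T_s^{a,b}\sum_k(a-b)^kg_k=\sum_k\binom{s+k}{k}(a-b)^kg_k.
\end{equation}

\begin{lemma}[Merging]\label{lem:merge}
If $f$ has degree less than $p$ in $a$, then $\T_{p-1}^{a,b}f$ is obtained
from $f$ by substituting $b$ for $a$.
\end{lemma}

\begin{proof}
For $1\le k<p$ we have $\binom{p-1+k}{k}\equiv0$, so only $g_0$ survives
in~\eqref{eq:eigen}.
\end{proof}

\begin{lemma}[Exchanging]\label{lem:swap}
If $f$ has degree at most one in each of $a$ and $b$, then
\[
 \T_{p-2}^{a,b}\,\T_1^{b,a}\,\T_{(p-1)/2}^{a,b}\,f
\]
is obtained from $f$ by exchanging $a$ and $b$.
\end{lemma}

\begin{proof}
Put $d=a-b$. By~\eqref{eq:eigen} and the definition, the three operators
satisfy
\begin{align*}
 \T_{(p-1)/2}^{a,b}(g_0+dg_1)&=g_0+\tfrac12dg_1,\\
 \T_1^{b,a}g&=\partial_b\bigl((b-a)g\bigr),\\
 \T_{p-2}^{a,b}(g_0+dg_1+d^2g_2)&=g_0-dg_1.
\end{align*}
They commute with multiplication by all other variables, so it is enough to
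follow four monomials through them:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 f&\text{after }\T_{(p-1)/2}^{a,b}&\text{after }\T_1^{b,a}
  &\text{after }\T_{p-2}^{a,b}\\\hline
 1&1&1&1\\
 a&\frac12(a+b)&b&b\\
 b&b&2b-a=b-d&b+d=a\\
 ab&\frac12b(a+b)&\frac12(3b^2-a^2)=b^2-bd-\frac12d^2&b^2+bd=ab
\end{array}
\]
The last column is the first with $a$ and $b$ exchanged.
\end{proof}

\section{The algebraic counting reduction}\label{sec:reduction}

\subsection{A word for the permanent}

\begin{proposition}\label{prop:source}
Let $H$ be a bipartite graph with parts $U,V$ of size $n\ge1$, with $m$
edges and no isolated vertex. Suppose that no degree in $H$ exceeds $p$.
In time polynomial in $m+p$, one can construct a balanced word $w$ of
length $O(pm^2)$ in $2m$ variables, and a nonzero $\beta\in\F_p$, such that
$\val(w)\equiv\beta\PM(H)$.
\end{proposition}

\begin{proof}
We apply four groups of operators to the polynomial $1$.

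\emph{Create the edges.} Assign $y_{2k-1}$ to the $U$-end of the $k$th edge
and $y_{2k}$ to its $V$-end. The letters $\X_1,\X_3,\ldots,\X_{2m-1}$
produce the multilinear polynomial $\prod_{k=1}^m(y_{2k-1}-y_{2k})$.

\emph{Sort the ends.} By at most $\binom{2m}2$ exchanges of consecutive
variables, rearrange the edge ends so that those at each vertex of $H$
occupy a block of consecutive variables. The polynomial is multilinear
after every exchange, so Lemma~\ref{lem:swap} applies each time.

\emph{Merge each block.} In a block $y_i,\ldots,y_j$, substitute $y_{i+1}$
for $y_i$, then $y_{i+2}$ for $y_{i+1}$, and so on up to $y_j$. The variable
being replaced has degree at most $j-i<p$, so Lemma~\ref{lem:merge}
applies. If $z_x$ denotes the last variable in the block of the vertex $x$,
the polynomial is now
\[
 F=\prod_{uv\in E(H),\ u\in U}(z_u-z_v).
\]

\emph{Extract a coefficient.} Differentiate once in $z_u$ for each
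$u\in U$, and $\deg v-1$ times in $z_v$ for each $v\in V$. These are
$n+(m-n)=m$ derivatives, and $F$ is homogeneous of degree $m$. The result
is $\prod_{v\in V}(\deg v-1)!$ times the coefficient in $F$ of
\[
 \prod_{u\in U}z_u\prod_{v\in V}z_v^{\deg v-1}.
\]
A term in the expansion of $F$ is specified by the set $M$ of edges that
contribute their $U$-variable. It gives this monomial exactly when every
vertex lies on one edge of $M$, and its sign is then $(-1)^{m-n}$. So the
coefficient is $(-1)^{m-n}\PM(H)$.

Let $w$ be the word formed by all these letters, with the scalars in the
operators $\T$ left out. It is balanced and has length $O(pm^2)$. The
omitted scalars and the numbers $(\deg v-1)!$ are known and nonzero in
$\F_p$, which gives $\beta$.
\end{proof}

\subsection{Algebraic hardness}

\begin{definition}
A graph class \emph{realizes words} if, given an odd prime $p$ and a
balanced word $w$ of length $L$ in $N$ variables, one can construct in time
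polynomial in $L+N+p$ a graph $G$ in the class, and a nonzero
$\gamma\in\F_p$, such that $\PM(G)\equiv\gamma\val(w)$.
\end{definition}

\begin{theorem}\label{thm:hard}
If a class realizes words, then counting perfect matchings in it is
$\sharpP$-hard, and the conclusion of Corollary~\ref{cor:modp} holds for it.
\end{theorem}

\begin{proof}
Let $H$ be a nonempty bipartite graph with $m$ edges. We may assume that
its parts have equal size and that it has no isolated vertex, since
otherwise $\PM(H)=0$. Take the $m$ smallest odd primes that are at least
$m$. They are among the first $2m$ primes, so they have size $O(m\log m)$.
For each of them, Proposition~\ref{prop:source} and one query give $\PM(H)$
modulo that prime. Their product exceeds $2^m\ge\PM(H)$, so the Chinese
remainder theorem recovers $\PM(H)$.

For a fixed odd prime, first lower all degrees to at most three in the
standard way. Replace a vertex $x$ of larger degree by a path $x'x_0x''$,
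give two of its edges to $x'$ and the others to $x''$, and repeat. The
graph stays bipartite. Its count is unchanged, because $x_0$ is matched to
one of $x',x''$ and the other acts as $x$. Now apply
Proposition~\ref{prop:source} once.
\end{proof}

Theorem~\ref{thm:main} and Corollary~\ref{cor:modp} thus follow once each of
the three classes is shown to realize words.

\section{Probes and coordinates}\label{sec:probes}

\subsection{Cancellation modulo a prime}

The next lemma is a modular form of the probe identities of Liu and
Meng~\cite[Sections~9.1 and~10.2]{LM26}.

\begin{lemma}\label{lem:probe}
Let $G$ be a weighted graph. All edges added below have weight one.
\begin{enumerate}[label=(\alph*)]
\item Let $A\subseteq V(G)$. Form $G^+$ by adding a clique of $p-1$ new
vertices, each joined to all of $A$. Form $G^-$ from $G$ by subtracting one
from the weight of each pair inside $A$. Then
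$\PM(G^+)\equiv(p-2)!!\,\PM(G^-)$.
\item Let $A,B\subseteq V(G)$ be disjoint. Form $G^+$ by adding sets $P,Q$
of $p-1$ new vertices each, with all edges between $A$ and $P$, between $P$
and $Q$, and between $Q$ and $B$. Form $G^-$ from $G$ by subtracting one
from the weight of each pair in $A\times B$. Then
$\PM(G^+)\equiv(p-1)!\,\PM(G^-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we can write
\[
 \PM(G^\pm)=\sum_{S\subseteq V(G)}c^\pm(S)\PM(G-S).
\]
For $G^+$, the set $S$ consists of the old vertices matched to new ones.
For $G^-$, expand each altered weight as its old value plus $-1$, and let
$S$ be the set covered by the pairs that take the term $-1$. We compare
$c^+(S)$ with $c^-(S)$.

(a) Both vanish unless $S\subseteq A$ and $|S|=2k$ is even. In that case
$c^-(S)=(-1)^k(2k-1)!!$. If $2k>p$, then $c^+(S)=0\equiv c^-(S)$.
Otherwise, match $S$ into the clique and pair up the rest of the clique:
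\begin{align*}
 c^+(S)&=(p-1)(p-2)\cdots(p-2k)\cdot(p-2k-2)!!\\
 &=(p-2)!!\cdot(p-1)(p-3)\cdots(p-2k+1)\equiv(p-2)!!\,c^-(S).
\end{align*}

(b) Both vanish unless $S$ consists of $k$ vertices of $A$ and $k$ of $B$,
for some $k$. In that case $c^-(S)=(-1)^kk!$. If $k\ge p$, then
$c^+(S)=0\equiv c^-(S)$. Otherwise, match $S\cap A$ into $P$, and then
match $Q$ with the $p-1$ vertices left in $P\cup(S\cap B)$:
\[
 c^+(S)=(p-1)(p-2)\cdots(p-k)\cdot(p-1)!\equiv(p-1)!\,c^-(S).\qedhere
\]
\end{proof}

We call the new vertices a \emph{probe}. Both factors in the lemma are
nonzero modulo $p$. If several probes have no edges between them, the lemma
removes them one after another.

\subsection{Placing a word on the line}

For the rest of the paper, fix $p$ and a balanced word $w$ of length $L$ in
$N$ variables. Choose equally spaced rational numbers within each of the
two ranges
\[
 0<\theta_1<\cdots<\theta_{p-1}<\tfrac13<\tau_1<\cdots<\tau_L<\tfrac23.
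\]
Place each vertex $t\in C_\ell$ of $\Gamma_w$ at the point $\ell+\tau_t$.
For $1\le i\le N$, put
\[
 \Pi_i=\{2i-1+\theta_k:1\le k<p\},\qquad A_i=C_{2i-2}\cup C_{2i-1}.
\]
The sets $A_i$ partition the vertices of $\Gamma_w$. All the points are
distinct, and no two are at distance exactly one, since equal fractional
parts occur only at even distances. Call two points \emph{close} if their
distance is less than one.

\begin{lemma}\label{lem:line}
The points close to a point of $\Pi_i$ are exactly those of
$\Pi_i\cup A_i$. For distinct vertices $u,v$ of $\Gamma_w$, the weight of
$uv$ is
\begin{equation}\label{eq:close}
 \ind{u,v\text{ are close}}-\ind{u,v\in A_i\text{ for some }i}.
\end{equation}
\end{lemma}

\begin{proof}
Two points are close exactly when they have the same integer part, or their
integer parts differ by one and the larger point has the smaller fractional
part. Every $\theta_k$ is smaller than every $\tau_t$, so the first claim
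follows. For the second, expression~\eqref{eq:close} equals $1-1=0$ within
a layer, and $0-0$ for layers at least two apart. For $v\in C_{2i-1}$, it
equals $\ind{u<v}$ if $u\in C_{2i}$, and $\ind{u>v}-1=-\ind{u<v}$ if
$u\in C_{2i-2}$. These are the weights~\eqref{eq:weight}.
\end{proof}

Each graph constructed below has $L+O(pN)$ vertices and explicit rational
coordinates, so it is built in polynomial time.

\section{Monotone graphs}\label{sec:monotone}

\begin{theorem}\label{thm:monotone}
Monotone graphs realize words.
\end{theorem}

\begin{proof}
Take two copies $P_i,Q_i$ of each set $\Pi_i$. The rows of $G$ are the
vertices of the even layers and of the sets $Q_i$. The columns are the
vertices of the odd layers and of the sets $P_i$. Join a row to a column
when their points are close.

Order both sides by position. A row at $x$ is adjacent to the columns in
$(x-1,x+1)$, so this ordering is monotone. For a permutation diagram, give
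a row at $x$ the segment $\sigma(x,\frac12)$, and a column at $x$ the
segment $\sigma(x,-\frac12)$. By~\eqref{eq:cross}, two segments cross
exactly when they belong to a close row and column.

By Lemma~\ref{lem:line}, each pair $P_i,Q_i$ is a probe as in
Lemma~\ref{lem:probe}(b), with $A=C_{2i-2}$ and $B=C_{2i-1}$. Removing all
$N$ probes leaves the weight~\eqref{eq:close} between each row and column,
and weight zero within each side. This is $\Gamma_w$, so
Lemma~\ref{lem:word} gives
\[
 \PM(G)\equiv\bigl((p-1)!\bigr)^N\val(w).\qedhere
\]
\end{proof}

\section{Unit interval graphs}\label{sec:unit}

\begin{theorem}\label{thm:unit}
Unit interval graphs realize words.
\end{theorem}

\begin{proof}
Let $G$ have the vertices of $\Gamma_w$ and of the sets $\Pi_i$, and join
every two close vertices. No distance equals one, so the intervals
$[x,x+1]$ represent $G$. By Lemma~\ref{lem:line}, each $\Pi_i$ is a probe
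as in Lemma~\ref{lem:probe}(a), with $A=A_i$. Removing all $N$ probes
leaves the weights~\eqref{eq:close}, which are those of $\Gamma_w$. Hence
\[
 \PM(G)\equiv\bigl((p-2)!!\bigr)^N\val(w).\qedhere
\]
\end{proof}

For example, take $p=3$, $N=2$, and $w=\D_2\X_1$, so that $\val(w)=-1$.
Then $G$ consists of an isolated edge and a copy of $K_4$ with one edge
removed. It has $2\equiv-1$ perfect matchings.

\section{Chordal permutation graphs}\label{sec:permutation}

\begin{theorem}\label{thm:permutation}
Chordal permutation graphs realize words.
\end{theorem}

\begin{proof}
Here the numbers $\tau_t$ and $\theta_k$ serve as radii. Give $t\in C_\ell$
the interval $[\ell-\rho,\ell+\rho]$, where $\rho=\tau_t$ for odd $\ell$
and $\rho=1-\tau_t$ for even $\ell$. For each $1\le\ell\le2N-1$, add $p-1$
probe intervals with center $\ell$ and radii
$\theta_1,\ldots,\theta_{p-1}$. Let $G$ be the intersection graph. It is an
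interval graph, hence chordal.

To obtain a permutation diagram, give the interval with center $\ell$ and
radius $\rho$ the segment $\sigma(\ell,(-1)^\ell\rho)$. All radii are less
than $\frac23$. Consider two intervals, with radii $\rho$ and $\rho'$, and
apply~\eqref{eq:cross}.
\begin{itemize}
\item If the centers are equal, the intervals meet. The segments cross,
because $\rho\ne\rho'$.
\item If the centers differ by at least two, the intervals are disjoint and
the segments do not cross, because $\rho+\rho'<2$.
\item Suppose the centers differ by one. If either interval belongs to a
probe, then $\rho+\rho'<1$. Otherwise they belong to a vertex $u$ of an
even layer and a vertex $v$ of an odd layer, and
$\rho+\rho'=1+\tau_v-\tau_u\ne1$. The intervals meet, and the segments
cross, exactly when $\rho+\rho'>1$, that is, when neither belongs to a
probe and $u<v$.
\end{itemize}
So the segments also represent $G$. The same three cases show that $G$
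arises from $|\Gamma_w|$ by making each layer a clique and attaching to it
one probe as in Lemma~\ref{lem:probe}(a). Removing the probes cancels the
edges inside the layers. By Lemma~\ref{lem:word},
\[
 \PM(G)\equiv\bigl((p-2)!!\bigr)^{2N-1}\PM(|\Gamma_w|)
 =(-1)^\kappa\bigl((p-2)!!\bigr)^{2N-1}\val(w).\qedhere
\]
\end{proof}

Theorems~\ref{thm:monotone}, \ref{thm:unit}, and~\ref{thm:permutation},
combined with Theorem~\ref{thm:hard}, prove Theorem~\ref{thm:main} and
Corollary~\ref{cor:modp}.

\begin{thebibliography}{99}
\small

\bibitem{AT92}
Noga Alon and Michael Tarsi.
Colorings and orientations of graphs.
\emph{Combinatorica}, 12(2):125--134, 1992.

\bibitem{BW91}
Graham Brightwell and Peter Winkler.
Counting linear extensions.
\emph{Order}, 8(3):225--242, 1991.

\bibitem{Derkachov05}
S.~E. Derkachov.
Factorization of the R-matrix. I.
arXiv:math/0503396, 2005.

\bibitem{DGH01}
Persi Diaconis, Ronald Graham, and Susan~P. Holmes.
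Statistical problems involving permutations with restricted positions.
In \emph{State of the Art in Probability and Statistics}, IMS Lecture
Notes--Monograph Series~36, pages 195--222, 2001.

\bibitem{DP18}
Samuel Dittmer and Igor Pak.
Counting linear extensions of restricted posets.
arXiv:1802.06312, 2018.

\bibitem{DJM17}
Martin Dyer, Mark Jerrum, and Haiko M\"uller.
On the switch Markov chain for perfect matchings.
\emph{Journal of the ACM}, 64(2), Article~12, 2017.

\bibitem{DM19}
Martin Dyer and Haiko M\"uller.
Counting perfect matchings and the switch chain.
\emph{SIAM Journal on Discrete Mathematics}, 33(3):1146--1174, 2019.

\bibitem{HY26}
Reuven Hodges and Hanzhang Yin.
A Schubert sandwich: $\#\mathrm P$-hardness and conditional completeness.
arXiv:2612.11453, 2026.

\bibitem{LM26}
Chenghua Liu and Boning Meng.
Hidden circuits and exact counting in ordered graphs.
arXiv:2609.18132, 2026.

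\bibitem{Navon73}
A.~M. Navon.
Combinatorics and fermion algebra.
\emph{Il Nuovo Cimento B}, 16:324--330, 1973.

\bibitem{OUU10}
Yoshio Okamoto, Ryuhei Uehara, and Takeaki Uno.
Counting the number of matchings in chordal and chordal bipartite graph
classes.
In \emph{Graph-Theoretic Concepts in Computer Science (WG 2009)}, Lecture
Notes in Computer Science~5911, pages 296--307. Springer, 2010.

\bibitem{Valiant79}
Leslie~G. Valiant.
The complexity of computing the permanent.
\emph{Theoretical Computer Science}, 8(2):189--201, 1979.

\bibitem{Varvak05}
Anna Varvak.
Rook numbers and the normal ordering problem.
\emph{Journal of Combinatorial Theory, Series A}, 112(2):292--307, 2005.

\end{thebibliography}
\end{document}
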